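\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}[theorem]{Challenge}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\DD}{\boldsymbol\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{/\!\!/}
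\DeclareMathOperator{\Cpl}{Cpl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\main}[1]{\begin{itemize}\item[$\blacktriangleright$]\emph{#1}\end{itemize}}

\title{The space of spaces:\\ finite subsets, curvature inequalities and angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For all $p,q\in[1,\infty)$, a metric space is shown to be finitely representable in the space $\XX_{pq}$ of metric measure spaces if and only if it lies in the orbit space of a group of isometries of an $L^p$-space. This yields a complete list of the inequalities valid in $\XX_{pq}$, of which Sturm's curvature bound is a four-point case. Tree comparisons do not suffice to characterize the finite subsets, which answers a question of Zolotov. Moreover, Sturm's conjectured formula for angles is proven.
\end{abstract}

\section*{Introduction and Main Results at a Glance}

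{\bf I.}\ Fix $p,q\in[1,\infty)$. Let $\XX_{pq}$ be the set of isomorphism classes of complete separable metric spaces $(X,d)$ with a Borel probability measure $m$ such that $d\in L^{pq}(m^2)$. It carries the distortion (or Gromov--Wasserstein) distance
\[
\DD_{p,q}(\X_0,\X_1)=\inf_{\mu\in\Cpl(m_0,m_1)}\Big(\iint\big|d_0^q(x_0,y_0)-d_1^q(x_1,y_1)\big|^p\,d\mu(x_0,x_1)\,d\mu(y_0,y_1)\Big)^{1/p}.
\]
The main theorem of Sturm \cite[Thms.~4.4, 9.10]{St} says that the geodesic space $\XX_{2q}$ has nonnegative curvature. In terms of four points,
\begin{equation}\label{quad}
\frac13\sum_{1\le i<j\le3}\DD_{2,q}^2(\X_i,\X_j)\le\sum_{i=1}^3\DD_{2,q}^2(\X_0,\X_i).
\end{equation}
L\'eger, Todeschi and Vialard \cite{LTV} strengthened this to nonnegative cross-curvature. Bauer, M\'emoli, Needham and Nishino \cite{BMNN} exhibited Gromov--Wasserstein spaces as targets of submetries from Lebesgue spaces and classified their Alexandrov bounds. For $p=2$, such a submetry gives all the tree comparisons of Lebedeva, Petrunin and Zolotov \cite{LPZ}.

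\medskip\noindent
{\bf II.}\ These results give necessary conditions for a finite metric space to occur in $\XX_{pq}$. We give conditions that are necessary and sufficient, for any number of points and all $p,q$ (Theorem \ref{main}).
\main{A metric space is finitely representable in $\XX_{pq}$ if and only if it is isometric to a subset of $L^p\qq G$ for some $L^p$-space and some group $G$ of its isometries.}
\main{This holds if and only if it satisfies all covering inequalities. These are the Poincar\'e inequalities for real functions on a finite graph that persist on all finite coverings of the graph.}
For the tripod one recovers \eqref{quad}. No further inequality holds in $\XX_{pq}$, not even on a small open subset.

\medskip\noindent
{\bf III.}\ For $p=2$, the finite spaces so obtained are Zolotov's \emph{finite flat spaces} \cite{Z2}. Strengthening a question from \cite{LPZ}, he asked whether tree comparisons characterize them \cite[Sect.~1.2]{Z2}. The answer is negative in a strong sense (Theorem \ref{ex}).
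\main{There is a finite metric space which satisfies all tree comparisons and has Markov type $2$ with constant $1$, but is not finitely representable in any Alexandrov space of nonnegative curvature.}
What does characterize them is a tree comparison that is invariant under deck transformations.

\medskip\noindent
{\bf IV.}\ In \cite{St}, the angle between two geodesics is bounded from one side by an explicit quantity, and equality is Conjecture 6.9 there. We prove it (Theorem \ref{angle}).
\main{On geodesic directions, the metric of the Alexandrov tangent cone equals Sturm's explicit $L^2$-metric.}

\section{Orbit Spaces and Covering Inequalities}

An \emph{$L^p$-space} is a real space $L^p(\mu)$ for an arbitrary measure $\mu$. For a group $G$ of surjective isometries, $L^p(\mu)\qq G$ is the metric space induced by the pseudo metric $d_G(x,y)=\inf_{g\in G}\|x-gy\|$. A metric space $M$ is \emph{finitely representable} in $Z$ if each finite subset of $M$ embeds into $Z$ with bi-Lipschitz distortion arbitrarily close to $1$, rescaling being allowed.

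Put $[n]=\{1,\dots,n\}$. A \emph{walk} in the complete graph $K_n$ is a sequence $w=(i_0,\dots,i_k)$ in $[n]$, $k\ge1$, whose consecutive entries are distinct. Write $w^-=i_0$ and $w^+=i_k$. Given bijections $g_{ij}=g_{ji}^{-1}$ of some set, put $g_w=g_{i_0i_1}\cdots g_{i_{k-1}i_k}$.

\begin{definition}
A \emph{model} consists of vectors $y_1,\dots,y_n\in\ell_p^N$, for some $N$, and coordinate permutations $P_{ij}=P_{ji}^{-1}$. Its \emph{profile} is
\[\theta_w=\|y_{w^-}-P_w\,y_{w^+}\|^p.\]
A \emph{covering inequality} is given by finitely many weights $a_w\ge0$ and $c_{ij}\ge0$ such that $\sum_wa_w\theta_w\le\sum_{i\ne j}c_{ij}\theta_{(i,j)}$ for every model. A metric space $M$ satisfies it \emph{with constant $K$} if
\[
\sum_wa_w\,d^p(x_{w^-},x_{w^+})\le K\sum_{i\neq j}c_{ij}\,d^p(x_i,x_j)\qquad(\forall x_1,\dots,x_n\in M).
\]
If no constant is mentioned, $K=1$ is meant.
\end{definition}

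A model is the same thing as a real function $u$ on the vertices of an $N$-sheeted covering graph of $K_n$. Then $\theta_w$ is the sum of $|u(\text{start})-u(\text{end})|^p$ over the $N$ lifts of $w$.

\begin{example}
Let $p=2$ and label the vertices of $K_4$ by $0,1,2,3$. Give weight $1/3$ to the walks $(i,0,j)$, $1\le i<j\le3$, and weight $1$ to the edges $(0,i)$. A tripod lifts to disjoint tripods, and the quadruple inequality holds in $\R$. So this is a covering inequality, and it reads \eqref{quad}.
\end{example}

\begin{definition}
Let $T$ be a tree with a map $f$ from its vertices to $M$. A \emph{comparison configuration} is a map $\phi$ from the vertices to a Hilbert space with $\|\phi(u)-\phi(v)\|\ge d(f(u),f(v))$ for all $u,v$, and with equality for adjacent $u,v$. Following \cite{LPZ}, $M$ \emph{satisfies all tree comparisons} if such a $\phi$ exists for every finite $T$ and every $f$.
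\end{definition}

\begin{theorem}\label{main}
For all $p,q\in[1,\infty)$ and every metric space $(M,d)$, the following are equivalent:
\begin{enumerate}
\item $M$ is finitely representable in $(\XX_{pq},\DD_{p,q})$.
\item $M$ is isometric to a subset of $L^p(\mu)\qq G$ for some $\mu$ and $G$.
\item $M$ satisfies all covering inequalities.
\item For each finite $F\subset M$ and each $\eps>0$, every nonempty open subset of $\XX_{pq}$ contains an exact rescaled copy of $F$ with the metric $(d^p+\eps 1_{\{d>0\}})^{1/p}$. The copy consists of finite spaces with uniform measures.
\end{enumerate}
For $p=2$ they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item For all $x_1,\dots,x_n\in M$, the universal covering tree of $K_n$, with the vertices over $i$ mapped to $x_i$, has a comparison configuration whose distances are invariant under deck transformations.
\end{enumerate}
\end{theorem}

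The proof occupies the next two sections.

\section{Finite Quotients and the Space $\XX_{pq}$}

\subsection{The Cone of Finite Quotients}

Let $\Q_n$ be the set of all matrices $\big(d_G^p(x_i,x_j)\big)_{i,j\in[n]}$, where $x_i\in\ell_p^N$ for some $N$ and $G$ is a finite group of linear isometries. Rescaling and taking products shows that $\Q_n$ is a convex cone.

We identify sets of edges of a finite graph with chains mod $2$, and we use an elementary fact:
\begin{equation}\label{path}
\text{a chain with boundary $v+v'$, where $v\ne v'$, contains a path from $v$ to $v'$.}
\end{equation}

\begin{lemma}\label{snow}
Every metric $\rho$ on $[n]$ belongs to $\Q_n$.
\end{lemma}
\begin{proof}
Choose chains $z_i$ in $K_n$ with boundary the formal sum of the vertices $1$ and $i$. Define $x_i$ by its coordinates $\frac12\rho_e^{1/p}(-1)^{z_i(e)}$, indexed by the edges $e$. Let the group $G$ of cycles mod $2$ act by sign changes. Then $\|x_i-gx_j\|^p$ is the $\rho$-weight of $z_i+z_j+g$. This chain runs through all chains whose boundary consists of $i$ and $j$. By \eqref{path}, the least weight is $\rho_{ij}$.
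\end{proof}

\begin{lemma}\label{upper}
Finite spaces with rational weights are dense in $\XX_{pq}$. For all $\X_1,\dots,\X_n\in\XX_{pq}$, the matrix $\big(\DD^p_{p,q}(\X_i,\X_j)\big)$ lies in the closure $\overline{\Q_n}$.
\end{lemma}
\begin{proof}
Given $(X,d,m)$, approximate $m$ in the Wasserstein distance $W_{pq}$ by finitely supported measures $m'$ with rational weights. For an optimal coupling $\mu$, the norm of $d(x,y)-d(x',y')$ in $L^{pq}(\mu^2)$ is at most $2W_{pq}(m,m')$. By H\"older's inequality, the norm of $d^q(x,y)-d^q(x',y')$ in $L^p(\mu^2)$ tends to $0$. This proves the density.

We may thus assume that each $\X_i$ is given by a pseudo metric on one set $[k]$ with uniform measure. Replace each point by $l$ copies. Regard the $q$-th powers of the resulting distance matrices as points of $\ell_p^{(kl)^2}$, with normalized counting measure, and let $S_{kl}$ act by relabelling. A permutation induces a coupling on $[k]^2$ with the same cost, and every coupling with entries in $\frac1{kl}\Z$ arises in this way. By Birkhoff's theorem these couplings become dense as $l\to\infty$. So the orbit distances converge to $\DD_{p,q}(\X_i,\X_j)$.
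\end{proof}

\subsection{Realizing Finite Quotients}

The next lemma says that splitting mass does not pay between nearby $k$-point spaces.

\begin{lemma}\label{local}
Let $\X,\X'$ be given by metrics $d,d'$ on $[k]$ with uniform measure. Put $f=d^q$, $f'=d'^q$ and
\[\delta^p=\min_{\sigma\in S_k}\sum_{a,b}|f_{ab}-f'_{\sigma a,\sigma b}|^p.\]
If $\delta\le\min_{a\ne b}f'_{ab}$, then $\DD_{p,q}^p(\X,\X')=k^{-2}\delta^p$.
\end{lemma}
\begin{proof}
By Birkhoff's theorem, a coupling is a convex combination of permutation couplings, say with weights $\lambda_\sigma$. Its cost is
\[
k^{-2}\sum_{\sigma,\tau}\lambda_\sigma\lambda_\tau\sum_{a,b}|f_{ab}-f'_{\sigma a,\tau b}|^p.
\]
For $\sigma=\tau$, the inner sum is at least $\delta^p$ by definition. For $\sigma\ne\tau$, choose $a$ with $\sigma a\ne\tau a$. Since $f_{aa}=0$, the term $(a,a)$ alone is at least $\delta^p$. The opposite inequality is obvious.
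\end{proof}

\begin{proposition}\label{realize}
For each $D\in\Q_n$ and each nonempty open $U\subset\XX_{pq}$, there are $\lambda>0$ and finite spaces $\X_1,\dots,\X_n\in U$ with uniform measures such that $\DD^p_{p,q}(\X_i,\X_j)=\lambda D_{ij}$.
\end{proposition}
\begin{proof}
Let $D$ be given by $x_i\in\ell_p^N$ and $G$. By Lemma \ref{upper}, some element of $U$ is represented by a pseudo metric $d_0$ on $[k]$ with uniform measure. After splitting points we may write $[k]=A\sqcup G$, where $d_0$ vanishes on $G\times G$, $[N]\subset A$ and $|A|\ge3$. Let $S$ be the group of all permutations of $[k]$ that fix $A$ pointwise. Then $d_0$ is $S$-invariant.

Add to $d_0$ an $S$-invariant symmetric matrix with zero diagonal and all other entries in $(\eta,2\eta)$. Choose it such that the sum $d_1$ takes different values on different $S$-orbits of two-element sets. Then $d_1$ is a metric with strict triangle inequalities, and for small $\eta$ it defines an element of $U$. A permutation preserving $d_1$ fixes each two-element subset of $A$. Hence it fixes $A$ pointwise and lies in $S$.

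Let $u^i$ be the matrix with entries $u^i_{ga}=u^i_{ag}=(gx_i)_a$ for $g\in G$, $a\in[N]$, and zeros elsewhere. For small $t>0$, the matrices $(d_1^q+tu^i)^{1/q}$ are metrics and define elements $\X_i\in U$. Lemma \ref{local} applies to each pair of them, and by continuity the minimum in that lemma is attained in $S$. Thus
\[
\DD^p_{p,q}(\X_i,\X_j)=\frac{2t^p}{k^2}\min_{\sigma\in S}\sum_{g\in G}\|gx_i-\sigma(g)x_j\|^p=\frac{2t^p|G|}{k^2}\,d_G^p(x_i,x_j).
\]
Indeed, each summand is at least $d_G^p(x_i,x_j)$, and equality holds throughout for $\sigma(g)=gg_0$ with an optimal $g_0\in G$.
\end{proof}

\section{Orbit Spaces of Arbitrary Groups}

\subsection{Finite Models for Isometries}

\begin{lemma}\label{linear}
Let $U_1,\dots,U_r$ be linear isometries of $L^p(\mu)$, let $F\subset L^p(\mu)$ be finite, and let $\delta>0$. Let $V$ be the span of $F$ and all $U_eF$. Then there are a linear map $\Lambda:V\to\ell_p^N$ and coordinate permutations $P_e$ such that
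\[
\big|\|\Lambda f\|-\|f\|\big|\le4\delta,\qquad\|\Lambda U_ef-P_e\Lambda f\|\le4\delta\qquad(\forall f\in F,\ e\in[r]).
\]
\end{lemma}
\begin{proof}
Put $U_0=\mathrm{Id}$.

(a) We first find a linear isometric embedding $J:V\to L^p(\nu)$ and functions $f^e\in L^p(\nu)$ such that $\|JU_ef-f^e\|<\delta$, and such that the tuples $(f^e)_{f\in F}$, $e=0,\dots,r$, all induce the same measure on $\R^F\setminus\{0\}$.

For $p=2$, let $J$ map $V$ isometrically onto a space of centered jointly Gaussian variables, and put $f^e=JU_ef$. The tuples have the same covariance, hence the same law.

Now let $p\ne2$. Then $uv=0$ a.e.\ if and only if $\|u+v\|^p+\|u-v\|^p=2\|u\|^p+2\|v\|^p$, see \cite{La}. So each $U_e$ preserves disjointness of supports. Only finitely many functions will occur, and we restrict $\mu$ to a $\sigma$-finite set supporting them. Put $\nu=\mu\otimes|s|^{-p-1}ds$, where $s\in\R\setminus\{0\}$, and
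\[
J_Lv(\omega,s)=\frac{s\,v(\omega)}{(2L)^{1/p}}\,1_{\{1\le|s|\le e^L\}},\qquad
J'_Lv(\omega,s)=\frac{s\,v(\omega)}{(2L)^{1/p}}\,1_{\{1\le|sv(\omega)|\le e^L\}}.
\]
The map $J_L$ is linear and isometric, and
\[
\|J_Lv-J'_Lv\|^p=2\int_{\{v\neq0\}}|v|^p\min\big\{\big|\log|v|\big|/L,\,1\big\}\,d\mu\longrightarrow0\qquad(L\to\infty).
\]
The substitution $t=sv(\omega)$ turns $|s|^{-p-1}ds$ into $|v(\omega)|^p|t|^{-p-1}dt$. Hence the measure induced by $J_L'v$ on $\R\setminus\{0\}$ depends on $v$ only through $\|v\|$.

Choose disjointly supported indicator functions $v_k$ and finite sums with $\|f-\sum_kc_{fk}v_k\|<\delta$ for $f\in F$. Put $f^e=\sum_kc_{fk}J'_LU_ev_k$. For fixed $e$, the functions $J'_LU_ev_k$ have disjoint supports, and the measures they induce do not depend on $e$. So $J=J_L$ has the required properties for large $L$.

(b) Compose all tuples with one Borel map $\R^F\to\R^F$ which has finitely many values, vanishes near $0$, and is close to the identity in $L^p$ of the common induced measure. We may then assume that all $f^e$ are linear combinations of the indicators of finitely many disjoint sets $B_\alpha$ of finite positive measure. Let $\mathcal S$ be the span of these indicators and let $E$ be the averaging projection onto $\mathcal S$. It has norm at most $1$.

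Equality of the induced measures is a finite system of homogeneous linear equations with integer coefficients for the numbers $\nu(B_\alpha)$. It therefore has positive rational solutions $N_\alpha/\kappa$ arbitrarily close to $\nu(B_\alpha)$. Put $N=\sum N_\alpha$ and split $[N]$ into blocks of sizes $N_\alpha$. Let $\iota:\mathcal S\to\ell_p^N$ send $1_{B_\alpha}$ to $\kappa^{-1/p}$ times the indicator of the corresponding block. We can arrange that $\|\iota\|\le2$ and $|\|\iota f^0\|-\|f^0\||\le\delta$ for $f\in F$.

The tuples $(\iota f^e)_{f\in F}$ take each value equally often. So there are permutations $P_e$ with $\iota f^e=P_e\iota f^0$ for all $f\in F$. The map $\Lambda=\iota EJ$ satisfies $\|\Lambda U_ef-\iota f^e\|\le2\delta$ for $e=0,\dots,r$, and both claims follow.
\end{proof}

\begin{proposition}\label{models}
Let $x_1,\dots,x_n\in L^p(\mu)$, and let $g_{ij}=g_{ji}^{-1}$ be surjective isometries. On any finite set $W$ of walks, the function $w\mapsto\|x_{w^-}-g_wx_{w^+}\|^p$ is a limit of profiles of models.
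\end{proposition}
\begin{proof}
By the Mazur--Ulam theorem, $g_{ij}=U_{ij}+b_{ij}$ for $i<j$, with linear isometries $U_{ij}$. Apply Lemma \ref{linear} to a set $F$ containing the $x_i$, the $b_{ij}$, and the vectors $g_wx_{w^+}$ and $x_{w^-}-g_wx_{w^+}$ for all subwalks $w$ of elements of $W$. For $i<j$ put $h_{ij}=P_{ij}+\Lambda b_{ij}$ and $h_{ji}=h_{ij}^{-1}$.

If $z$ and $g_{ij}z$ lie in $F$, then $\|\Lambda g_{ij}z-h_{ij}\Lambda z\|\le4\delta$. For $i<j$ this is the lemma. For $i>j$ it follows by applying the isometry $h_{ji}$ to both vectors. Hence, for $w\in W$ with $k$ steps,
\[
\Big|\,\|\Lambda x_{w^-}-h_w\Lambda x_{w^+}\|-\|x_{w^-}-g_wx_{w^+}\|\,\Big|\le4(k+1)\delta.
\]
So we may assume that the space is $\ell_p^N$ and that each isometry has the form $(gy)_a=y_{\sigma a}+b_a$. After a small perturbation and a rescaling, all $x_i$ and all translation vectors lie in $\Z^N$.

It remains to remove the translations. For $y\in\Z^N$ and a large integer $L$, put
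\[
\Psi y(a,t)=(2L)^{-1/p}\dist(y_a+t,\,2L\Z),\qquad(a,t)\in[N]\times\Z/2L\Z.
\]
Then $\Psi(gy)(a,t)=\Psi y(\sigma a,t+b_a)$, so $\Psi$ intertwines $g$ with a coordinate permutation. The function $\dist(\cdot,2L\Z)$ has slope $\pm1$ except at two points per period. Hence $\|\Psi y-\Psi y'\|\to\|y-y'\|$ as $L\to\infty$, for fixed $y,y'$. The vectors $\Psi x_i$ and these permutations are the required models.
\end{proof}

\subsection{From Inequalities to Finite Quotients}

A model controls only finitely many walks. All other walks will be handled by passing to a homology covering.

\begin{proposition}\label{dual}
Let $M$ satisfy all covering inequalities with constant $K$. Let $D_{ij}=d^p(x_i,x_j)$ for points $x_1,\dots,x_n\in M$, and let $\eps>0$. Then there is $D'\in\Q_n$ with $D_{ij}-\eps\le D'_{ij}\le KD_{ij}+2\eps$ for all $i,j$.
\end{proposition}
\begin{proof}
(a) Choose an integer $R\geq1$ with $R\eps\ge\max D_{ij}$, and let $W$ be the set of walks with at most $R$ steps. Profiles form a convex cone, since models can be rescaled and added directly. Hence so does the set $\mathcal K$ of all pairs $(\alpha,\beta)$ such that some profile satisfies $\alpha_w\le\theta_w$ for $w\in W$ and $\beta_{ij}\ge\theta_{(i,j)}$ for $i\ne j$.

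Suppose that $\big((D_{w^-w^+})_w,(KD_{ij})_{ij}\big)\notin\overline{\mathcal K}$. Then some functional $\sum a_w\alpha_w-\sum c_{ij}\beta_{ij}$ is positive at this point and nonpositive on $\mathcal K$. The definition of $\mathcal K$ forces $a,c\ge0$. This is a covering inequality that fails in $M$ with constant $K$, a contradiction. So there is a model with
\[
\theta_w\ge D_{w^-w^+}-\eps\quad(\forall w\in W),\qquad\theta_{(i,j)}\le KD_{ij}+\eps\quad(\forall i\ne j).
\]

(b) Let $\Gamma$ be the finite group generated by its permutations $P_{ij}$. Join $(P,i)$ to $(PP_{ij},j)$ in $\Gamma\times[n]$. Let $C$ be a connected component of this covering of $K_n$, with a base vertex $v_0$, and put $y(P,i)=Py_i$. If a path from $v$ to $v'$ in $C$ projects to $w$, then $\|y(v)-y(v')\|^p=\theta_w$.

Let $V_i$ be the finite set of pairs $(v,z)$, where $v\in C$ lies over $i$ and $z$ is a chain in $C$ with boundary $v_0+v$. Reading $z$ as a $0$-$1$-vector, put
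\[\phi(v,z)=\big(y(v),\ \eps^{1/p}z\big).\]
Let $i\ne j$. If $e=vv'$ denotes the lift of the edge $ij$ at $v$, then $(v,z)\mapsto(v',z+e)$ is a bijection $V_i\to V_j$. Matched pairs satisfy
\[\|\phi(v,z)-\phi(v',z+e)\|^p=\theta_{(i,j)}+\eps\le KD_{ij}+2\eps.\]
For arbitrary $(v,z)\in V_i$ and $(v',z')\in V_j$, the chain $z+z'$ contains a path from $v$ to $v'$ by \eqref{path}. If this path has at most $R$ edges, the first component of $\phi$ contributes at least $D_{ij}-\eps$ to $\|\phi(v,z)-\phi(v',z')\|^p$. Otherwise the second component contributes at least $R\eps\ge D_{ij}$.

Let $m$ be the common cardinality of the $V_i$. List the $m$ vectors $m^{-1/p}\phi(v,z)$, $(v,z)\in V_i$, as one vector $\xi_i$, and let $S_m$ permute the $m$ blocks. Then $D'_{ij}=d^p_{S_m}(\xi_i,\xi_j)$ satisfies both bounds.
\end{proof}

\subsection{Proof of the Main Theorem and Consequences}

\begin{proof}[Proof of Theorem \ref{main}]
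Let (Q) be the condition that $\big(d^p(x_i,x_j)\big)\in\overline{\Q_n}$ for all distinct $x_1,\dots,x_n\in M$. Then (i)$\Rightarrow$(Q) is Lemma \ref{upper}, (iii)$\Rightarrow$(Q) is Proposition \ref{dual}, and (iv)$\Rightarrow$(i) is obvious.

(Q)$\Rightarrow$(iv). Let $D$ be the matrix of $d^p$ on $F$, and let $D^\eps$ arise by adding $\eps$ off the diagonal. Choose $D'\in\Q_n$ within $\eps/3$ of $D$. The off-diagonal entries of $D^\eps-D'$ lie in $[2\eps/3,4\eps/3]$, so this matrix is a metric. By Lemma \ref{snow}, $D^\eps\in\Q_n$. Now apply Proposition \ref{realize}.

(Q)$\Rightarrow$(ii). Fix $o\in M$. For each pair $\alpha=(F,k)$, with $F\ni o$ finite and $k\ge1$, choose a space $\ell_p^{N_\alpha}$, a finite group $G_\alpha$ of isometries, and points $x^\alpha_a$, $a\in F$, whose orbit distances are within $1/k$ of $d$. Translate so that $x^\alpha_o=0$. Replace each $x_a^\alpha$ by a point of least norm in its orbit, so that $\|x^\alpha_a\|\le d(a,o)+1$.

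Take an ultrafilter that contains all tails of the directed set of indices. The ultraproduct of the spaces $\ell_p^{N_\alpha}$ is an $L^p$-space \cite{DK}, and it contains the points $x_a=(x_a^\alpha)_\alpha$. The families $(g_\alpha)$ with $g_\alpha\in G_\alpha$ and $\sup_\alpha\|g_\alpha0\|<\infty$ induce a group $G$ of isometries of it. Clearly $d_G(x_a,x_b)\ge d(a,b)$. If $g_\alpha$ minimizes $\|x^\alpha_a-g_\alpha x^\alpha_b\|$, then
\[\|g_\alpha0\|\le\|x^\alpha_b\|+\|g_\alpha x_b^\alpha-x_a^\alpha\|+\|x^\alpha_a\|\]
is bounded. Hence $d_G(x_a,x_b)=d(a,b)$, and the infimum is attained.

(ii)$\Rightarrow$(iii). Given $x_1,\dots,x_n\in L^p(\mu)$, choose $g_{ij}=g_{ji}^{-1}\in G$ with $\|x_i-g_{ij}x_j\|^p\le d_G^p(x_i,x_j)+\eps$. By Proposition \ref{models}, each covering inequality gives
\[
\sum a_w\,d_G^p(x_{w^-},x_{w^+})\le\sum a_w\|x_{w^-}-g_wx_{w^+}\|^p\le\sum c_{ij}\big(d_G^p(x_i,x_j)+\eps\big).
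\]
Let $\eps\to0$.

Finally, let $p=2$. Assuming (Q), take the representation constructed above and optimal elements $g_{ij}=g_{ji}^{-1}$. The vertices of the covering tree are the non-backtracking walks $w$ starting at $1$, including the trivial one. The map $w\mapsto g_wx_{w^+}$ is a comparison configuration. The deck transformation given by a closed walk $u$ acts on it by the isometry $g_u$. This proves (v).

Conversely, under (v) the deck group acts isometrically on the closed affine hull of the configuration, and the orbit distances are $d(x_i,x_j)$. So every finite subset of $M$ satisfies (ii), and therefore $M$ satisfies (iii).
\end{proof}

\begin{corollary}\label{cons}
Let $(F,d)$ be a finite metric space with at least two points.
\begin{enumerate}
\item The infimum of the distortions of embeddings $F\to\XX_{pq}$ is $K^{1/p}$, where $K$ is the least constant with which $F$ satisfies all covering inequalities. In particular, it does not depend on $q$.
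\item $(F,d^{1/p})$ embeds isometrically into $\XX_{pq}$. So for $p=1$ every finite metric space does.
\item $F$ is finitely representable in $\XX_{2q}$ if and only if it embeds with distortion arbitrarily close to $1$ into $L^2$-Wasserstein spaces over Euclidean spaces, that is, if and only if it is finite flat.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The lower bound holds because $\XX_{pq}$ satisfies all covering inequalities. The upper bound follows from Propositions \ref{dual} and \ref{realize}.

(ii) Use Lemma \ref{snow} and Proposition \ref{realize}. Multiplying all metrics by $t$ multiplies $\DD_{p,q}$ by $t^q$, which removes the scale factor.

(iii) By \cite[Thm.~1]{Z2}, such embeddings into Wasserstein spaces exist if and only if they exist into quotients of Euclidean spaces by finite groups. This is (Q).
\end{proof}

\begin{example}
The $\eps$ in Theorem \ref{main}(iv) cannot be dropped. The four-cycle $\Z/4\Z\subset\R/4\Z$ satisfies (ii). Suppose that $\X_i$, $i\in\Z/4\Z$, is an isometric copy in $\XX_{2q}$, and put $s_i=\iint d_i^{2q}\,dm_i\,dm_i$. Each $\X_i$ is the midpoint of a geodesic from $\X_{i-1}$ to $\X_{i+1}$. Geodesics interpolate $d^q$ linearly along an optimal coupling \cite[Thm.~9.8]{St}. So the parallelogram law gives $s_i=\frac12(s_{i-1}+s_{i+1})-1$. Summing over $i$ yields a contradiction.
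\end{example}

\begin{remarks}
\begin{itemize}
\item The implication (i)$\Rightarrow$(ii) is close to the quotient descriptions in \cite[Thm.~5.10]{St} and \cite{BMNN}. The main new points are its converse and the criteria (iii) and (v). The closest earlier result is \cite[Thm.~1]{Z2}. It treats $p=2$ and compact groups, and does not consider $\XX_{pq}$.
\item Corollary \ref{cons}(ii) is an exact counterpart of the snowflake theorem of Andoni, Naor and Neiman for Wasserstein spaces \cite{ANN}. A bi-Lipschitz comparison related to Lemma \ref{local} appears in \cite{HFM}.
\item Several ideas are borrowed. Encoding a point by its orbit is standard, see e.g.\ \cite{We}. Lemma \ref{linear} combines the Maharam extension, as used for $L^p$-actions in \cite{MS}, with Bowen's argument of rational solutions \cite{Bo}. For unitary representations of free groups, compare \cite{LS}. Homology coverings were used to produce embeddings in \cite{AGSp}. The separation argument follows \cite{LLR}.
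\item Nonnegative curvature is strictly weaker than the conditions of Theorem \ref{main}, even for surfaces. Indeed, (v) implies all tree comparisons. On a complete Riemannian manifold these imply the Ma--Trudinger--Wang condition \cite{LPZ}, which fails on some positively curved surfaces \cite{Kim}.
\end{itemize}
\end{remarks}

\section{Tree Comparison and Markov Type}

Now let $p=2$. A metric space $M$ has \emph{Markov type $2$ with constant $1$} if
\[\E\, d^2(fZ_0,fZ_t)\le t\,\E\, d^2(fZ_0,fZ_1)\]
for every stationary reversible Markov chain $(Z_t)$ on a finite set, every map $f$ from that set to $M$, and every $t\ge1$. Finite flat spaces have this property \cite{Z1,Z2}, and hence so does $\XX_{2q}$. We show that it cannot replace the invariance in Theorem \ref{main}(v).

\begin{theorem}\label{ex}
There are a finite metric space $M$ and a number $L>1$ such that
\begin{enumerate}
\item $M$ satisfies all tree comparisons;
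\item $M$ has Markov type $2$ with constant $1$;
\item every embedding of $M$ into a complete length space of nonnegative curvature has distortion at least $L$.
\end{enumerate}
In particular, $M$ is not finite flat and is not finitely representable in $\XX_{2q}$.
\end{theorem}

\subsection{Construction}

Write $(m_0,m_1,m_2)$ for the symmetric circulant matrix on $\Z/5\Z$ with entry $m_i$ at cyclic distance $i$. Put
\[
H=(1,-1,1),\qquad K=(\tfrac54,-1,1),\qquad S=(\tfrac54,-1,\tfrac38),\qquad A=\tfrac1{11}(5,3,0).
\]
Then $H\le K$ and $S\le K$ entrywise, and $A$ is doubly stochastic. The eigenvalues are $m_0+2m_1\cos\frac{2\pi j}5+2m_2\cos\frac{4\pi j}5$, so $S$ and $A$ are positive semidefinite.

The Horn matrix $H$ is \emph{copositive}, that is, $v^THv\ge0$ for $v\ge0$. Indeed, after a rotation we have $v_4\ge v_5$, and
\[v^THv=(v_1-v_2+v_3-v_4+v_5)^2+4v_2v_5+4v_1(v_4-v_5).\]
(Copositivity is also behind the six-point example in \cite[Sect.~8]{LPZ}.)

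Take a finite $5m$-regular bipartite graph of girth at least $7$, for instance the bipartite double of a graph from \cite{ES}. Split it into $5m$ perfect matchings and give each color $c\in\Z/5\Z$ to $m$ of them. Let $M$ be the vertex set. The \emph{rank} $r(x,y)$ is the minimum of $3$ and the graph distance; it is a metric. With $\kappa=1/100$, define $D=d^2$ for $x\ne y$ by
\[
D(x,y)=\begin{cases}
1&\text{if $x,y$ are adjacent},\\
2-2\eps(K_{cc'}+\kappa)&\text{if they are joined by a two-edge path with colors }c,c',\\
3-2\eps(H_{cc'}+H_{c'c''}+2\kappa)&\text{if they are joined by a three-edge path with colors }c,c',c'',\\
3&\text{otherwise.}
\end{cases}
\]
This is well defined because of the girth. We first choose $\eps>0$ small and then $m$ large. All $O$-constants are absolute. We have $D=r+O(\eps)$ and $D\le3+4\eps$. The nonzero values of $d$ lie in $[1,2]$, so $d$ is a metric.

Consider a sequence $x_0,\dots,x_k$ in $M$ whose steps have ranks $r_1,\dots,r_k\ge1$. Call it \emph{loose} if $\sum r_i>r(x_0,x_k)$. Since ranks are integers not exceeding $3$, for small $\eps$ we have
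\begin{equation}\label{loose}
(1-O(\eps))\textstyle\sum_i r_i\ge D(x_0,x_k)\qquad\text{for every loose sequence.}
\end{equation}
If $k\ge2$ and the sequence is not loose, its rank pattern is $(1,1)$, $(1,2)$, $(2,1)$ or $(1,1,1)$. In the first and last case it is the path occurring in the definition of $D(x_0,x_k)$.

Finally, put $\lambda_1=\frac1{20}$, $\lambda_2=-80$ and $\lambda_3=0$. Then $\lambda_1^2<\kappa$ and $\lambda_1\lambda_2=-4$.

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{ex}(i)]
Let a finite tree be mapped to $M$. Contract the edges whose ends have the same image, and choose a root. Each edge now has a rank, and each edge of rank $1$ has a color.

Let $s_c\in\R^5$ be vectors with Gram matrix $S$. To an edge of rank $1$ and color $c$ assign $\beta=(s_c,\lambda_1)\in\R^6$. To an edge of rank $r\ge2$ assign $\beta=(0,\lambda_r)$. Give each vertex $v$ a unit vector $\xi_v$ and a copy $\beta\mapsto\beta^{(v)}$ of $\R^6$, all mutually orthogonal. Put $\phi(\text{root})=0$. For the edge from a parent $u$ to a child $v$, put
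\[
\phi(v)-\phi(u)=a_v\xi_v+5\eps\,\xi_u+\sqrt\eps\,\big(\beta^{(u)}-\beta^{(v)}\big).
\]
Here $a_v>0$ is chosen such that the squared norm equals the value of $D$ on this edge. Thus $a_v^2=r+O(\eps)$.

Consider a path in the tree, and let $\ell^2$ be the squared distance between the $\phi$-images of its ends. For the lower end $v$ of each of its edges, the coefficient of $\xi_v$ in the difference of these images has absolute value $a_v$ or $a_v+5\eps$. So $\ell^2\ge(1-O(\eps))\sum r_i$, and \eqref{loose} settles the loose paths.

For the other paths, orient the edge vectors along the path. Disjoint edges are orthogonal. Two consecutive edges meeting at $v$ have inner product
\[
-\eps\langle\beta,\beta'\rangle-25\eps^2\quad\text{if both lead to children of $v$},\qquad-\eps\langle\beta,\beta'\rangle+5\eps a_v\quad\text{otherwise}.
\]
The first alternative occurs at most once on a path. For edges of rank $1$ we have $\langle\beta,\beta'\rangle=S_{cc'}+\lambda_1^2\le1.26$. For small $\eps$ we obtain
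\begin{align*}
(1,1):&\quad\ell^2\ge2-2\eps(S_{cc'}+\lambda_1^2)-O(\eps^2)\ge2-2\eps(K_{cc'}+\kappa),\\
(1,2),\,(2,1):&\quad\ell^2\ge3-2.52\,\eps+8\eps-O(\eps^2)\ge3+4\eps,\\
(1,1,1):&\quad\ell^2\ge3-5.04\,\eps+10\eps-O(\eps^2)\ge3+4\eps.
\end{align*}
So $\phi$ is a comparison configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(ii)]
For $y,z\ne x$, put $Q_x(y,z)=\lambda_{r(x,y)}\lambda_{r(x,z)}$, and add $H_{cc'}$ if $xy$ and $xz$ are edges of colors $c$ and $c'$. The matrix $Q_x$ is copositive. Every sequence without immediate repetitions satisfies
\begin{equation}\label{cert}
D(x_0,x_k)\le\sum_{i=1}^kD(x_{i-1},x_i)-2\eps\sum_{i=1}^{k-1}Q_{x_i}(x_{i-1},x_{i+1}).
\end{equation}
For loose sequences this is \eqref{loose}. For the patterns $(1,1)$ and $(1,1,1)$ it follows from $H\le K$ and $\lambda_1^2<\kappa$. For $(1,2)$ and $(2,1)$, the right side is at least $3-2.52\,\eps+8\eps$.

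Apply \eqref{cert} to the trajectory $fZ_0,\dots,fZ_t$ with immediate repetitions deleted. It suffices to show, for each $x\in M$, that the terms involving $Q_x$ have nonnegative expected sum. Let $\pi$ be the stationary law and let $P$ be the transition matrix restricted to $f^{-1}(x)$. For $a\in f^{-1}(x)$ and $y\ne x$, let $u_y(a)$ be the probability of a step from $a$ into $f^{-1}(y)$. Sort the visits to $x$ by their duration $b+1$. By stationarity and reversibility, the expected sum is
\[
\sum_{b=0}^{t-2}(t-1-b)\,q_b=\sum_{j=0}^{t-2}(q_0+\dots+q_j),\qquad q_b=\sum_{y,z}Q_x(y,z)\,\langle u_y,P^bu_z\rangle_{L^2(\pi)}.
\]
Fix $l\geq0$. Put $v_a=\big(P^lu_y(a)\big)_y\ge0$ and $Q[v]=v^TQ_xv$. As $P$ is self-adjoint in $L^2(\pi)$, we have $q_{2l}=\sum_a\pi_aQ[v_a]\ge0$ and
\[
q_{2l}+q_{2l+1}=\sum_a\pi_a\Big(1-\sum_{a'}P_{aa'}\Big)Q[v_a]+\frac12\sum_{a,a'}\pi_aP_{aa'}\,Q[v_a+v_{a'}]\ge0.
\]
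So all partial sums $q_0+\dots+q_j$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(iii)]
Let $(X_1,X_2)$ be a uniformly distributed oriented edge of the graph, with color $c$. Choose a color $c'$ with probability $A_{cc'}$, and follow a uniformly chosen edge of this color from $X_1$ to $X_0$. Given $(X_1,X_2)$, let $X_0'$ be an independent copy of $X_0$, and obtain $X_3$ independently from $X_2$ in the same way.

We claim that every map $f$ from $M$ to a complete length space $Z$ of nonnegative curvature satisfies
\begin{equation}\label{five}
\E\, d^2(fX_0,fX_3)+\E\, d^2(fX_0,fX_0')\le5\,\mathcal E,\qquad\text{where }\mathcal E=\E\, d^2(fX_1,fX_2).
\end{equation}
Passing to an ultrapower, we may assume that $Z$ is geodesic. We use the fact that $Z$ satisfies the tree comparison for every star \cite[Thm.~4.1]{AKP}.

For each edge $e$, fix a geodesic between the images of its ends, of length $|e|$. For edges $e,e'$ at a vertex $x$, put $\langle e,e'\rangle=|e||e'|\cos\measuredangle(e,e')$, read as $0$ if one length vanishes. Apply the star comparison at $fx$ to the points at fraction $\tau$ of these geodesics, and let $\tau\to0$. It follows that the matrix $(\langle e,e'\rangle)$ dominates a Gram matrix entrywise.

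Given $X_1$, the law of the pair $e=X_1X_2$, $e'=X_1X_0$ is the matrix $A_{c(e)c(e')}/(5m^2)$. This matrix is entrywise nonnegative and positive semidefinite. Hence $\E\langle e,e'\rangle\ge0$. Let $Y$ be the midpoint of the geodesic of $e$. Both $e$ and $e'$ are uniformly distributed, so the hinge comparison gives
\[
\E\, d^2(fX_0,Y)\le\E\big(|e'|^2+\tfrac14|e|^2-\langle e,e'\rangle\big)\le\tfrac54\,\mathcal E.
\]
By symmetry, the same bound holds for $X_3$. Given $e$, let $W,W'$ be independent samples from the average of the conditional laws of $fX_0$ and $fX_3$. The star comparison at $Y$ yields
\[\E\, d^2(W,W')\le2\,\E\, d^2(W,Y)\le\tfrac52\,\mathcal E.\]
By symmetry, the left side is one half of the left side of \eqref{five}. This proves the claim.

Now evaluate both sides of \eqref{five} in $M$ itself, where $\mathcal E=1$. With probability $1-O(1/m)$, the four chosen edges are distinct. We have $A^2=\frac1{121}(43,30,9)$ and
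\[\sum_{c'}A_{cc'}H_{cc'}=-\frac1{11},\qquad\sum_{c'}(A^2)_{cc'}K_{cc'}=\frac{47}{484}.\]
Therefore, for large $m$,
\[
\E D(X_0,X_3)+\E D(X_0,X_0')=5+\Big(\frac4{11}-\frac{47}{242}-6\kappa\Big)\eps+O(1/m)>5+\frac\eps{10}.
\]
So (iii) holds with $L^2=1+\eps/50$.
\end{proof}

The following two questions are not settled here.

\begin{challenge}
\begin{enumerate}
\item Is every \emph{length} space that satisfies all tree comparisons finitely representable in $\XX_{2q}$?
\item Do the finite subsets of Alexandrov spaces of nonnegative curvature embed into $\XX_{2q}$ with uniformly bounded distortion? By Corollary \ref{cons}(i), this asks whether they satisfy all covering inequalities with a universal constant.
\end{enumerate}
\end{challenge}

\section{Angles and Tangent Cones}

Let $(\YY,\DD)$ be Sturm's space of gauged measure spaces. Its points are classes of triples $(X,f,m)$, where $(X,m)$ is a Polish probability space and $f\in L^2(m^2)$ is symmetric. The distance $\DD$ is defined like $\DD_{2,1}$, with $f$ in place of $d$. The map $d\mapsto d^q$ embeds $\XX_{2q}$ and its completion isometrically into $\YY$.

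By \cite[Thm.~5.8]{St}, optimal couplings exist in $\YY$, and every geodesic has the form $\X_t=[X,f+tg,m]$, $t\in[0,1]$, with speed $\|g\|_{L^2(m^2)}$. For a coupling $\mu$, write $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and the inner product of $L^2(\mu^2)$.

\begin{theorem}\label{angle}
Let $\X_t=[X,f+tg,m]$ and $\X'_t=[X',f'+tg',m']$ be nonconstant geodesics in this form, with $\X_0=\X_0'$. Let $\Sigma$ be the set of all $\mu\in\Cpl(m,m')$ with $f=f'$ $\mu^2$-a.e. Then
\[
\lim_{t\searrow0}\frac{\DD(\X_t,\X_t')}t=\min_{\mu\in\Sigma}\|g-g'\|_\mu,
\qquad
\cos\measuredangle(\X_\bullet,\X_\bullet')=\max_{\mu\in\Sigma}\frac{\langle g,g'\rangle_\mu}{\|g\|\,\|g'\|}.
\]
\end{theorem}
\begin{proof}
Each $\mu\in\Sigma$ gives $\DD(\X_t,\X'_t)\le t\|g-g'\|_\mu$.

For the converse, let $\mu\in\Cpl(m,m')$ be arbitrary and put $k=f-f'$ on $(X\times X')^2$. The measure $\mu$ also couples $\X_1$ with $\X_0'=\X_0$, and $\X_0=\X_0'$ with $\X_1'$. Hence $\|k+g\|_\mu\ge\|g\|$ and $\|g'-k\|_\mu\ge\|g'\|$. Squaring and adding gives $\langle k,g-g'\rangle_\mu\ge-\|k\|_\mu^2$, and so
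\begin{equation}\label{key}
\|k+t(g-g')\|^2_\mu\ge(1-2t)\|k\|_\mu^2+t^2\|g-g'\|^2_\mu.
\end{equation}
For an optimal coupling $\mu_t$ of $\X_t$ and $\X_t'$, the left side equals $\DD^2(\X_t,\X'_t)=O(t^2)$. Thus $\|k\|_{\mu_t}\to0$, and $\|g-g'\|_{\mu_t}\le\DD(\X_t,\X'_t)/t$ for $t\le1/2$.

The set $\Cpl(m,m')$ is weakly compact, and $\|k\|_\mu$ and $\|g-g'\|_\mu$ are continuous functions of $\mu$ on it. To see the continuity, approximate $f,g$ in $L^2(m^2)$ and $f',g'$ in $L^2(m'^2)$ by bounded continuous functions; the errors do not depend on $\mu$. Take a sequence $t\to0$ which realizes the lower limit of $\DD(\X_t,\X'_t)/t$ and along which $\mu_t$ converges to some $\mu_0$. Then $\mu_0\in\Sigma$, and $\|g-g'\|_{\mu_0}$ is at most this lower limit. This proves the first formula. The second follows from the law of cosines.
\end{proof}

The second formula is \cite[Conj.~6.9]{St}. The minimum in the first formula is Sturm's metric $d^{\mathbb T}_\X(g,g')$, so the inequalities in \cite[Thm.~6.18(iii), Cor.~6.19(ii)]{St} are equalities. The corresponding formula for Wasserstein spaces is well known, see \cite[Sect.~12.4]{AGS} and \cite{Gi}.

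\begin{corollary}
At every point $\X$ of $\YY$, or of the completion of $\XX_{2q}$, the Alexandrov tangent cone is the completion of the cone of geodesic velocities with respect to $d_\X^{\mathbb T}$.
\end{corollary}

\end{document}
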